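# A short proof that symplectic billiards have many periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers, Chavez Caliz and Tabachnikov showed that, for an odd prime $r$, the symplectic billiard in a strictly convex hypersurface of $\mathbb R^{2n}$ has more than $(n-1)(r-1)$ orbits of period $2r$. Their proof quotes the multiplicity theorem for Finsler billiards. We give a direct proof that uses one explicit map on polygons and the Borsuk–Ulam theorem for $\mathbb Z_r$. It works for $C^1$ hypersurfaces and gives $2(n-1)(r-1)+2$ orbits, twice the known number.

## 1. Introduction

### The theorem

Let $V=\mathbb R^d$ with $d=2n$. Let $J$ be the standard complex structure and $\omega(x,y)=\langle Jx,y\rangle$, so that $\omega(x,Jy)=\langle x,y\rangle$. We write $v\sim w$ if $v$ is a positive multiple of $w$.

Let $Q\subset V$ be a closed strictly convex $C^1$ hypersurface with outer unit normal $\nu$. Strict convexity means only that

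$$\langle y-x,\nu(y)\rangle>0\qquad\text{for distinct }x,y\in Q. \tag{1}$$

The unit vector $\tau=J\nu$ spans the characteristic direction of $Q$. The map $\tau:Q\to S^{d-1}$ is a continuous bijection, hence a homeomorphism.

An *orbit* of the symplectic billiard [AT, ACT] is a sequence of points $z_j\in Q$ with

$$z_{j+1}-z_{j-1}\sim\tau(z_j)\qquad\text{for all }j\in\mathbb Z. \tag{2}$$

By (1) and (2) we have $\omega(\tau(z_j),\tau(z_{j+1}))=\langle\tau(z_j),\nu(z_{j+1})\rangle>0$. So every pair $(z_j,z_{j+1})$ lies in the open phase space of [ACT], and degenerate or reversed orbits do not satisfy (2).

As in [ACT], an orbit is *$2r$-periodic* if $z_{j+2r}=z_j$ for all $j$. The period need not be minimal, and orbits that differ by a shift of the index are identified. The *action* $\sum_{j=1}^{2r}\omega(z_j,z_{j+1})$ is unchanged by such shifts.

**Theorem 1.** *Let $n\ge1$ and let $r$ be a prime. The symplectic billiard in $Q$ has at least*

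$$2(n-1)(r-1)+2$$

*distinct $2r$-periodic orbits. If it has only finitely many, their actions take at least this many values.*

### Previous results

Albers and Tabachnikov [AT] found one orbit of each period, and $2n$ orbits of each of the periods $3$ and $4$. For period $2r$ with $r$ an odd prime, the best bound I know is Theorem 4 of Albers, Chavez Caliz and Tabachnikov [ACT], which gives at least $(n-1)(r-1)+1$ orbits.

Their proof observes that (2), split into even and odd $j$, is the Minkowski billiard law. It then applies the theorem of Blagojević, Harrison, Tabachnikov and Ziegler [BHTZ] that a Finsler billiard has at least $(d-2)(r-1)+1$ orbits of period $r$, and divides by two.

The difficulty lies in [BHTZ], which assumes $d\ge3$ and a smooth, quadratically convex table. Following Farber and Tabachnikov [FT], its proof has two parts.

* *Analysis.* The space of inscribed polygons without zero edges is not compact. Curvature estimates are used to replace it by a compact manifold with boundary and to control the differential of the length along that boundary.
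* *Topology.* The Lusternik–Schnirelmann category of this space modulo $\mathbb Z_r$ is bounded from below by cohomological methods.

For Euclidean billiards, Karasev [K] obtained $(d-2)(r-1)+2$ orbits using spectral sequences. Karasev and Volovikov [KV, §5] shortened his topological part by stratifying the diagonal. Their argument still quotes an equivariant cohomology bound for closed manifolds, and its application to billiards still needs the analytic part.

### What is new

The new ingredient is a map $T$ that replaces each edge of a polygon by the point of $Q$ whose characteristic vector points along that edge. It does three jobs.

1. It increases a length function except at billiard orbits. This replaces the gradient flow.
2. Its $r$-th iterate has relatively compact image. This replaces the analytic part.
3. It sends polygons in $V$ to polygons in $Q$. This reduces the topological part to the Borsuk–Ulam theorem.

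The factor of two is gained by counting actions instead of orbits.

The other ingredients are known. Lemma 4 is a cyclic version of the stratification in [KV]. Lemma 5 is the Lusternik–Schnirelmann argument for a map in place of a flow; see [RS] for the general theory. Both are proved below. No result about billiards or configuration spaces is quoted in the proof.

## 2. A map on polygons

A *polygon* is a point $q=(q_i)_{i\in\mathbb Z_r}$ of $V^r$, and its *edges* are the vectors $q_{i+1}-q_i$. The group $\mathbb Z_r$ acts on polygons by shifting the index. For $Y\subset V$ put

$$D(Y)=\{q\in Y^r:\ q\text{ is not constant}\},\qquad G(Y)=\{q\in Y^r:\ q\text{ has no zero edge}\}.$$

We abbreviate $G=G(Q)$. Since $r$ is prime, the action on $D(V)$ is free.

Define a continuous equivariant map $T:G(V)\to Q^r$ by

$$(Tq)_i=\tau^{-1}\!\left(\frac{q_{i+1}-q_i}{|q_{i+1}-q_i|}\right). \tag{3}$$

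**Lemma 1.** *Let $q^k\in G(V)$ be a sequence with $Tq^k\to b\in Q^r$.*

*(a) The polygon $b$ is not constant.*

*(b) If moreover $q^k\in G$ and $q^k\to a\in Q^r$, then $b_i=b_{i+1}$ implies $a_i=a_{i+1}=a_{i+2}$.*

*Proof.* Let $u_i^k$ be the unit vector along the edge $q^k_{i+1}-q^k_i$. By (3), $u_i^k\to\tau(b_i)$.

(a) If $b$ were constant, then for large $k$ every edge of $q^k$ would have positive inner product with $\tau(b_1)$. But the edges sum to zero.

(b) Put $u=\tau(b_i)=\tau(b_{i+1})$. By (1),

$$\langle u^k_i,\nu(q^k_{i+1})\rangle>0>\langle u^k_{i+1},\nu(q^k_{i+1})\rangle .$$

In the limit, $\langle u,\nu(a_{i+1})\rangle=0$. Both $a_{i+1}-a_i$ and $a_{i+2}-a_{i+1}$ are multiples of $u$, so both vanish by (1). ∎

Applying Lemma 1 to constant sequences gives

$$T(G(V))\subset D(Q),\qquad T(G)\subset G. \tag{4}$$

In particular, $T$ can be iterated on $G$.

**Lemma 2.** *The closure $X$ of $T^r(G)$ in $Q^r$ is a compact subset of $G$, and $T(X)\subset X$.*

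*Proof.* Let $y=\lim_k T^rq^k$ with $q^k\in G$. After passing to a subsequence, $T^jq^k$ converges to some $y^j\in Q^r$ for each $j=1,\dots,r$.

Suppose that $y=y^r$ has a zero edge. By Lemma 1(b), $y^{r-1}$ has two consecutive zero edges, $y^{r-2}$ has three, and so on. Then $y^1$ is constant, contradicting Lemma 1(a). Hence $X\subset G$.

Since $T$ is continuous on $G$ and maps $T^r(G)$ into itself, $T(X)\subset X$. ∎

Define a continuous $\mathbb Z_r$-invariant function on $G$ by

$$L(q)=\sum_i\omega\big((Tq)_i,\ q_{i+1}-q_i\big).$$

The next lemma maximizes the bilinear generating function of [GT, ACT] alternately in its two variables.

**Lemma 3.** *Let $q\in G$ and $p=Tq$. Then $L(q)\le L(p)$. If equality holds, then $(q_1,p_1,\dots,q_r,p_r)$ is a $2r$-periodic orbit with action $L(q)$.*

*Proof.* Since $\omega(x,\tau(y))=\langle x,\nu(y)\rangle$, inequality (1) says that $y$ is the unique maximum point of $\omega(\,\cdot\,,\tau(y))$ on $Q$. So $(Tp)_i$ is the unique maximum point of $\omega(\,\cdot\,,p_{i+1}-p_i)$ on $Q$. Therefore

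$$L(q)=\sum_i\big(\omega(q_i,p_i)+\omega(p_i,q_{i+1})\big)=\sum_i\omega(q_{i+1},\,p_{i+1}-p_i)\le L(p).$$

Equality forces $q_{i+1}=(Tp)_i$, that is, $p_{i+1}-p_i\sim\tau(q_{i+1})$, for all $i$. We also have $q_{i+1}-q_i\sim\tau(p_i)$ by (3). Together these relations are (2), and the first sum in the display is the action. ∎

## 3. The genus

We recall the Krasnosel'skii–Schwarz genus. All sets in this section are $\mathbb Z_r$-invariant subsets of $V^r$, and all maps are continuous.

Call a set *split* if it has an equivariant map to the discrete space $\mathbb Z_r$. It suffices to have an equivariant map to any finite discrete space on which $\mathbb Z_r$ acts freely, since such a space is a union of copies of $\mathbb Z_r$.

The *genus* $\gamma(A)\in\{0,1,\dots,\infty\}$ is the least number of split sets whose union is $A$. We need three standard facts.

**(G1)** *We have $\gamma(A\cup B)\le\gamma(A)+\gamma(B)$. If there is an equivariant map $A\to B$, then $\gamma(A)\le\gamma(B)$.*

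Both statements are immediate from the definition.

**(G2)** *Every split set $A$ has a split open neighbourhood in $V^r$.*

Let $A_j$, $j\in\mathbb Z_r$, be the fibres of the map $A\to\mathbb Z_r$. Let $U_j$ be the set of points strictly closer to $A_j$ than to every other fibre. The sets $U_j$ are open, disjoint and cyclically permuted by the action. Also $A_j\subset U_j$, because the fibres are closed in $A$. The union of the $U_j$ is the required neighbourhood.

**(G3)** $\gamma(D(V))\ge d(r-1)$.

This is the Borsuk–Ulam theorem for $\mathbb Z_r$, which we use in the following textbook form [D; M, §6.2]. *Let $\mathbb Z_r$ act freely and linearly on a sphere $S$, and freely and simplicially on a finite complex $K$. If there is an equivariant map $S\to K$, then $\dim K\ge\dim S$.*

Take for $S\subset D(V)$ the unit sphere of the subspace $\sum_i q_i=0$. It has dimension $d(r-1)-1$. If $D(V)$ is a union of $k$ split sets, then by (G2) $S$ is covered by $k$ split open sets. An invariant partition of unity combines their maps to $\mathbb Z_r$ into an equivariant map from $S$ to the $k$-fold join $\mathbb Z_r*\dots*\mathbb Z_r$. This join is a free complex of dimension $k-1$, so $k\ge d(r-1)$.

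## 4. Proof of Theorem 1

**Lemma 4.** *For every $Y\subset V$ we have $\gamma(D(Y))\le\gamma(G(Y))+r-2$.*

*Proof.* Let $Z(q)=\{i:q_i=q_{i+1}\}$. A nonconstant polygon has at least two nonzero edges. So $D(Y)\setminus G(Y)$ is the union of the sets

$$A_m=\{q\in Y^r:|Z(q)|=m\},\qquad 1\le m\le r-2 .$$

We have $Z(q')\subset Z(q)$ for $q'$ near $q$, so $Z$ is locally constant on $A_m$. It maps $A_m$ equivariantly to the set of $m$-element subsets of $\mathbb Z_r$. The action on that set is free because $r$ is prime. Hence each $A_m$ is split. ∎

Let $C=\{q\in G:L(Tq)=L(q)\}$.

**Lemma 5.** *If $C$ is finite, then $\gamma(G)\le|L(C)|$.*

*Proof.* Let $X$ be the compact set of Lemma 2. The map $T^r:G\to X$ gives $\gamma(G)\le\gamma(X)$. Put $X_c=\{q\in X:L(q)\ge c\}$.

Fix $c\in\mathbb R$. The set $C\cap L^{-1}(c)$ is finite and the action on it is free. By (G2) it has a split open neighbourhood $U$. We take $U=\emptyset$ if $c\notin L(C)$.

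Consider the nested compact sets

$$\{q\in X\setminus U:\ c-\varepsilon\le L(q),\ \ L(Tq)\le c+\varepsilon\},\qquad\varepsilon>0 .$$

By Lemma 3, a point in all of them would satisfy $c\le L(q)\le L(Tq)\le c$, and so would lie in $U$. Their intersection is therefore empty, and by compactness one of them is empty.

For that $\varepsilon$, the map $T$ sends $X_{c-\varepsilon}\setminus U$ into $X_{c+\varepsilon}$. By (G1),

$$\gamma(X_{c-\varepsilon})\le\gamma(X_{c+\varepsilon})+\gamma(U).$$

Thus the nonincreasing function $c\mapsto\gamma(X_c)$ is locally constant outside $L(C)$, and it drops by at most one across each point of $L(C)$. It equals $\gamma(X)$ for $c\ll0$ and $0$ for $c\gg0$. Hence $\gamma(X)\le|L(C)|$. ∎

*Proof of Theorem 1.* We may assume that there are finitely many $2r$-periodic orbits. Let $N$ be the number of values taken by their actions. By Lemma 3, $C$ is finite and $|L(C)|\le N$. Then

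$$
\begin{aligned}
d(r-1)&\le\gamma(D(V)) &&\text{by (G3)}\\
&\le\gamma(G(V))+(r-2) &&\text{by Lemma 4}\\
&\le\gamma(D(Q))+(r-2) &&\text{by (4) and (G1)}\\
&\le\gamma(G(Q))+2(r-2) &&\text{by Lemma 4}\\
&\le N+2(r-2) &&\text{by Lemma 5.}
\end{aligned}
$$

Hence $N\ge(d-2)(r-1)+2=2(n-1)(r-1)+2$. Orbits with different actions are distinct, which proves the theorem. ∎

## 5. The same proof for Minkowski billiards

This section is not needed for Theorem 1. Let $d\ge2$ be arbitrary, and let $Q,P\subset V=\mathbb R^d$ be closed strictly convex $C^1$ hypersurfaces. An orbit of the Minkowski billiard [GT, ACT] is a sequence $(q_i,p_i)\in Q\times P$ with

$$q_{i+1}-q_i\sim\nu_P(p_i),\qquad p_{i+1}-p_i\sim-\nu_Q(q_{i+1}).$$

The *length* of an $r$-periodic orbit is $\sum_{i=1}^r\langle p_i,q_{i+1}-q_i\rangle$.

**Theorem 2.** *For every prime $r$, either there are infinitely many $r$-periodic orbits, or their lengths take at least $(d-2)(r-1)+2$ values.*

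*Proof.* Translate $P$ so that it is disjoint from $Q$. This affects neither the orbit equations nor the lengths. Put $\tau=\nu_P$ on $P$ and $\tau=-\nu_Q$ on $Q$. Formula (3) then defines maps $T_P:G(V)\to P^r$ and $T_Q:G(V)\to Q^r$.

Let $G=G(Q)\sqcup G(P)$. Let $T=T_P$ on $G(Q)$ and $T=T_Q$ on $G(P)$. Lemmas 1 and 2 hold with the same proofs, since they use only (1) and the fact that $\tau$ maps each hypersurface homeomorphically onto the sphere.

Put

$$L(x)=\pm\sum_i\langle (Tx)_i,\,x_{i+1}-x_i\rangle,$$

with the sign $+$ on $G(Q)$ and $-$ on $G(P)$. In both cases $(Tx)_i$ is the unique maximum point of $\pm\langle\,\cdot\,,x_{i+1}-x_i\rangle$ on its hypersurface. For $y=Tx$, summation by parts gives

$$L(x)=\mp\sum_i\langle x_{i+1},\,y_{i+1}-y_i\rangle\le L(y).$$

Equality forces $x_{i+1}=(Ty)_i$ for all $i$. We then obtain an $r$-periodic orbit of length $L(x)$, namely $(x_i,y_i)$ if $x\in G(Q)$, and $(y_{i-1},x_i)$ if $x\in G(P)$.

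This replaces Lemma 3. Section 4 now applies, using the map $T_Q:G(V)\to D(Q)$ and the inclusion $G(Q)\subset G$. ∎

For $r=2$, Theorem 2 gives the $d$ two-periodic orbits of [ACT, Theorem 1]. For odd $r$, it improves the Minkowski case of the bound in [BHTZ] by one and weakens its hypotheses to $C^1$ and strict convexity. When $P$ is the unit sphere, it gives Karasev's bound [K] for strictly convex $C^1$ tables.

## References

[ACT] P. Albers, A. Chavez Caliz, S. Tabachnikov, *Symplectic billiards as Minkowski billiards*, arXiv:2607.05986 (2026).

[AT] P. Albers, S. Tabachnikov, *Introducing symplectic billiards*, Adv. Math. 333 (2018), 822–867.

[BHTZ] P. V. M. Blagojević, M. Harrison, S. Tabachnikov, G. M. Ziegler, *Counting periodic trajectories of Finsler billiards*, SIGMA 16 (2020), 022.

[D] A. Dold, *Simple proofs of some Borsuk–Ulam results*, Contemp. Math. 19 (1983), 65–69.

[FT] M. Farber, S. Tabachnikov, *Topology of cyclic configuration spaces and periodic trajectories of multi-dimensional billiards*, Topology 41 (2002), 553–589.

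[GT] E. Gutkin, S. Tabachnikov, *Billiards in Finsler and Minkowski geometries*, J. Geom. Phys. 40 (2002), 277–301.

[K] R. N. Karasev, *Periodic billiard trajectories in smooth convex bodies*, Geom. Funct. Anal. 19 (2009), 423–428.

[KV] R. N. Karasev, A. Yu. Volovikov, *Configuration-like spaces and coincidences of maps on orbits*, Algebr. Geom. Topol. 11 (2011), 1033–1052.

[M] J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.

[RS] Yu. B. Rudyak, F. Schlenk, *Lusternik–Schnirelmann theory for fixed points of maps*, Topol. Methods Nonlinear Anal. 21 (2003), 171–194.
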